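# Accuracy for all times of the MEGNO indicator computed with the Global Symplectic Integrator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubaux, Libert and Carletti found experimentally that the Global Symplectic Integrator (GSI) computes the MEGNO of regular orbits more reliably than a Runge–Kutta scheme. We prove an error bound for this computation on an infinite time interval. On the KAM tori of an analytic Hamiltonian, outside an exponentially small set of initial conditions, the computed mean MEGNO tends to exactly 2. It also differs from the true one, uniformly in time, by at most a constant times the error of the integrator. No such bound holds for the classical Runge–Kutta method. In the Arnold diffusion model, the SABA integrators keep their full accuracy, contrary to what had been suggested.

## 1. Introduction

Variational chaos indicators classify an orbit by the growth of its deviation vectors. One of the most used is the mean MEGNO [Cincotta et al., 2003], which tends to 2 on tori with twist (see also [Valk et al., 2009]) and grows linearly on chaotic orbits. The deviation vector can be advanced by the same symplectic scheme as the orbit. This is the GSI of [Libert et al., 2010], or the tangent map method of [Mikkola & Innanen, 1999; Skokos & Gerlach, 2010]. Hubaux et al. [2010] combined it with a trapezoidal formula for the MEGNO. From 100 orbits of a model of Arnold diffusion, they concluded that it outperforms the fourth-order Runge–Kutta method (RK4), mainly on regular orbits. They also recommended Yoshida's integrator over the SABA family. Weighted versions of the indicator have since been compared numerically in [Sander & Meiss, 2024].

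The available theory does not cover such computations. Numerical KAM theorems [Shang, 1999, 2000; Ding & Shang, 2018; Shang & Xu, 2024] provide a Cantor family of tori of the integrator, with gaps whose measure is bounded by a power of the perturbation. They do not say whether a given regular initial condition lies on one of these tori. For a given initial condition, the known estimates hold on finite, though very long, time intervals [Calvo & Hairer, 1995; Hairer et al., 2006, Ch. X]. Time averages of bounded observables are treated in [Cancès et al., 2005], but the MEGNO averages an unbounded function of the tangent dynamics.

The purpose of this work is to remove these restrictions. For a symplectic method of order $p$ and step $h$, we prove that

$$\sup_{t\ge0}\,|\bar Y_{\rm computed}(t)-\bar Y_{\rm exact}(t)|\le Ch^p,\qquad \lim_{t\to\infty}\bar Y_{\rm computed}(t)=2 .$$

Both orbits start from the same point. This point may be anywhere on a family of KAM tori with uniform constants, outside a set of measure $\exp(-ch^{-a})$, where $a=\min\{1,p/(\tau+1)\}$ and $\tau$ is the Diophantine exponent. For autonomous systems, no non-resonance condition on $h$ is needed. The bound holds although the phase along the torus is lost after a time of order $h^{-p}$.

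For flows, the exponential thinness of the gaps near a KAM torus is due to [Morbidelli & Giorgilli, 1995; Delshams & Gutiérrez, 1996]. We prove a version for integrators, uniform in $h$, and combine it with a cancellation in the averaged logarithm of the deviation vector. All results are analytical and concern regular orbits.

Section 2 describes the GSI and our hypotheses. Section 3 gives the MEGNO formulas and the main theorem, which is proved in Section 4. Section 5 treats RK4 and the optimality of the theorem. Section 6 is devoted to the Arnold diffusion model, and Section 7 concludes.

## 2. Global Symplectic Integrator

### 2.1. Method

Let $H(p,q)$ be real analytic, with $p,q\in\mathbb R^n$. Some components of $q$ may be angles. With $x=(p,q)$, the equations of motion are

$$\dot x=W(x)=J\nabla H(x),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

We write $\Phi_t$ for the flow and $\delta(t)=D\Phi_t(x)v$ for the deviation vector, with $|v|=1$.

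Each substep of the GSI advances the point and the deviation vector by the exact flow of one part of $H$ and by its linearization. If $\Psi$ is the resulting step, the chain rule gives

$$x_{j+1}=\Psi(x_j),\qquad \delta_{j+1}=D\Psi(x_j)\delta_j,\qquad t_j=jh .$$

We use these formulas for any one-step method. Two cases are treated together.

* **Autonomous case.** We put $E=\mathbb R^n$ and $u=0$.
* **Forced case.** Here $n\ge2$, $H=p_n+H'(p_1,\dots,p_{n-1},q)$ and $q_n$ is an angle. We put $E=\{w\in\mathbb R^n:w_n=0\}$, and $u$ is the unit vector of the $p_n$ axis.

### 2.2. Regular orbits

For functions on $\mathbb T^n$, $\langle\cdot\rangle$ is the mean and $\|\cdot\|_s$ is the supremum on $|\operatorname{Im}\theta_i|\le s$. For $k\in\mathbb Z^n$ we set $|k|=\sum|k_i|$.

Let $\mathcal T=K_0(\mathbb T^n)$ be an embedded analytic torus with $\Phi_t(K_0(\theta))=K_0(\theta+t\omega)$ and $\omega$ non-resonant. In the forced case we take $q_n\circ K_0=\theta_n$. Such a torus is Lagrangian.

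Set $L_0=DK_0$ and $V_0=-JL_0(L_0^TL_0)^{-1}$, so that $L_0^TJV_0=1$. In the forced case, we remove the $q_n$ components of the columns of $V_0$ by subtracting multiples of the last column of $L_0$, and we replace the last column of $V_0$ by $u$. The identity $L_0^TJV_0=1$ persists, because $L_0^TJL_0=0$ and $L_0^TJu=e_n$.

The linearized flow preserves the tangent spaces and the symplectic form. In the frame $P_0=(L_0\,|\,V_0)$ it therefore reads

$$\dot\xi_1=S_0(\theta)\xi_2,\qquad\dot\xi_2=0 .$$

For an integrable $H(p)$, the matrix $S_0$ is the Hessian. We call $\mathcal T$ a *KAM torus of class $(\tau,M)$* if:

* $|\omega|\le M$ and $|k\cdot\omega|\ge M^{-1}|k|^{-\tau}$ for $k\ne0$;
* $\|L_0\|_{1/M}\le M$ and $\|(L_0^TL_0)^{-1}\|_0\le M$;
* $W$ is analytic and bounded by $M$ on the complex $1/M$-neighborhood of $\mathcal T$;
* $\langle S_0\rangle:E\to E$ has an inverse of norm at most $M$.

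The system need not be nearly integrable.

### 2.3. Integrator

Fix a large integer $m$. The accuracy of the method is measured by a number $\eta$, and we assume the following.

* **(I1)** $\Psi$ is real analytic and exact symplectic, and $|\Psi-\Phi_h|\le h\eta$ on the complex $1/(2M)$-neighborhood of $\mathcal T$.
* **(I2)** $h^m\le\eta\le h^{1/m}$.
* **(I3)** In the forced case only: $\Psi$ commutes with translations along $u$, it advances $q_n$ by $h$, and $|e^{ilh}-1|\ge(h/l)^m$ for all integers $l\ge1$.

A splitting method of order $p$ satisfies (I1) and (I2) with $\eta=Ch^p$. The last condition in (I3) excludes a set of steps of measure $O(h_0^m)$ in $(0,h_0)$.

For $m\ge42$, that condition holds for all $h=1/j$, $j\ge2$. Indeed, $|\pi-a/b|>b^{-42}$ for all integers $a$ and $b\ge2$ [Mahler, 1953]. If the multiple $2\pi i$ nearest to $l/j$ is not zero, then $b=2ij\le l$, so $|l/j-2\pi i|>hl^{-41}$.

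## 3. MEGNO

### 3.1. Definition

Let $\ell(t)=\ln|\delta(t)|$ and $\mathcal Cf(t)=\frac1t\int_0^tf$. After an integration by parts, the MEGNO and its mean are

$$Y(t)=\frac2t\int_0^ts\,\dot\ell(s)\,ds=2(\ell-\mathcal C\ell)(t),\qquad \bar Y=\mathcal CY=2(\mathcal C-\mathcal C^2)\ell .$$

### 3.2. Computation

For $r\ge2$, let $b_0,\dots,b_{r-1}$ be the weights of the interpolatory rule for $\int_0^1$ with nodes $0,\dots,r-1$. With $\ell_j=\ln|\delta_j|$, we define

$$(\mathcal C_hf)_0=f_0,\qquad(\mathcal C_hf)_j=\frac1j\sum_{i<j}\sum_{a=0}^{r-1}b_af_{i+a},\qquad \bar Y_j=2\big((\mathcal C_h-\mathcal C_h^2)\ell\big)_j .$$

For $r=2$ this is exactly the scheme of [Hubaux et al., 2010]. For $r=4$ the weights are $(9,19,-5,1)/24$. The sums are updated recursively, and $\bar Y_j$ requires only $2(r-2)$ steps beyond $t_j$. The operator $\mathcal C_h$ is bounded in the supremum norm.

Increasing $m$ weakens our hypotheses, so we assume $m\ge\max\{n+1,\tau,r\}$.

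**Lemma 1.** *Suppose the exact orbit stays in a region where the derivatives of $W$ are bounded. Applied to the exact values $\ell(t_j)$, the scheme has error*

$$O\Big(h^m+h^r\,\frac{\ln(2+t_j)}{1+t_j}\Big).$$

*Proof.* We have $\dot\ell=\hat\delta\cdot DW\hat\delta$, where the unit vector $\hat\delta=\delta/|\delta|$ solves a differential equation with bounded smooth coefficients. Hence all derivatives of $\ell$ of order at least one are bounded. The same holds for $\mathcal C\ell(t)=\int_0^1\ell(st)\,ds$.

For such a function $f$, Taylor's formula gives constants $c_i$ with

$$\sum_ab_af(t+ah)-\frac1h\int_t^{t+h}f=\sum_{i=r}^mc_ih^{i-1}\big[f^{(i-1)}\big]_t^{t+h}+O(h^{m+1}).$$

The brackets telescope, so $(\mathcal C_h-\mathcal C)f=O(h^m+h^r/(1+t_j))$. We conclude with $\mathcal C_h^2-\mathcal C^2=\mathcal C_h(\mathcal C_h-\mathcal C)+(\mathcal C_h-\mathcal C)\mathcal C$. ∎

### 3.3. Accuracy

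Put

$$N=\min\{h^{-1},\ \eta^{-1/(\tau+1)}\}.$$

By (I2), $e^{-cN}$ is smaller than every power of $h$ as $h\to0$.

**Theorem 2.** *Let $\mathcal T$ be of class $(\tau,M)$, assume (I1)–(I3), and fix $\beta>0$. There are $h_0,c,C>0$, depending only on $n,\tau,M,m,r,\beta$, with the following property. For $h\le h_0$ there is a set $\mathcal B$ of initial conditions, independent of $\beta$, with*

$$\operatorname{meas}\mathcal B\le e^{-cN}.$$

*Let $|x-K_0(\theta_0)|\le\eta$, and let $v$ be at distance at least $\beta$ from $T_{K_0(\theta_0)}\mathcal T+\mathbb Ru$. Start the exact and the numerical solutions from $(x,v)$.*

*(a) If $x\notin\mathcal B$, the numerical orbit is quasi-periodic on an analytic torus within $C\eta$ of $\mathcal T$. Moreover $\bar Y_j\to2$, and for all $j\ge0$*

$$|\bar Y_j-\bar Y(t_j)|\le C\Big(\eta+h^r\,\frac{\ln(2+t_j)}{1+t_j}\Big).\tag{1}$$

*(b) If $x\in\mathcal B$, estimate (1) still holds for $t_j\le e^{cN}$.*

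A uniformly random $v$ meets the condition with probability $1-O(\beta^{\dim E})$. The last term of (1) is negligible in long runs, even for the trapezoidal rule. For a method of order $p$ and $r\ge p$, the whole bound is $O(h^p)$.

**Corollary 3.** *(i) Let $\mathcal K$ be a bounded union of tori of class $(\tau,M)$, near each of which (I1)–(I3) hold. For all $x\in\mathcal K$ outside a set of measure $e^{-cN}$, conclusion (a) holds for every $v$ at distance at least $2\beta$ from $T_x\mathcal T_x+\mathbb Ru$. Here $\mathcal T_x$ is the torus through $x$.*

*(ii) Fix an analytic splitting method of order $p\le r$. For almost every $x$ lying on a KAM torus, and every $v\notin T_x\mathcal T_x+\mathbb Ru$, the following holds for all sufficiently small steps $h\in\{1/2,1/3,\dots\}$. The numerical orbit of $x$ is quasi-periodic, $\bar Y_j\to2$, and $\sup_j|\bar Y_j-\bar Y(t_j)|=O(h^p)$.*

## 4. Proof of the Accuracy Estimate

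Throughout, $h$ is small enough. Fix $\sigma\in(0,1)$ such that $P_0^{\pm1}$ are bounded on the strip of width $2\sigma$, and $K_0$ maps this strip into the $1/(8M)$-neighborhood of $\mathcal T$. Write $\Psi=\mathrm{id}+hF$. The map $F$ and its derivatives are bounded on the $1/(4M)$-neighborhood.

A large constant $R$ will be fixed in Section 4.3. Until then, the constants $C$ and those in $O(\cdot)$ are independent of $R$. Only $h_0$ and the constants $c_0,\kappa',\kappa$ below depend on it.

### 4.1. Frequencies

Let $\mathcal A=\{\omega'\in\omega+E:|\omega'-\omega|\le R\eta\}$. For $\omega'\in\mathcal A$ put

$$\alpha=h\omega',\qquad f^+=f(\cdot+\alpha),\qquad D_\alpha f=\frac{f^+-f}{h},\qquad d_k=\frac{e^{ik\cdot\alpha}-1}{h}.$$

Let $N_1=c_0N$ with $c_0$ small. For $0<|k|\le N_1$ we have $|k\cdot\alpha|\le\pi$ and $R\eta|k|\le\frac12M^{-1}|k|^{-\tau}$. Hence

$$|d_k|\ge(\pi M)^{-1}|k|^{-\tau}\qquad(0<|k|\le N_1).\tag{2}$$

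For $0<\kappa\le c_0\sigma/16$, let $\mathcal G$ be the set of $\omega'\in\mathcal A$ such that

$$|d_k|\ge e^{-\kappa N}|k|^{-m}\qquad(|k|>N_1).\tag{3}$$

Let $k'$ be the projection of $k$ on $E$. If $k'=0$, then (3) follows from (I3). Otherwise, the set $\{|d_k|<\epsilon\}$ meets $\mathcal A$ in $O(1+|k'|)$ slabs of width $O(\epsilon/|k'|)$, so it has measure $O(\epsilon)$. Summing over $k$ gives

$$\operatorname{meas}_E(\mathcal A\setminus\mathcal G)\le Ce^{-\kappa N}.\tag{4}$$

By (2), (3) and the restriction on $\kappa$,

$$\sum_{k\ne0}\frac{e^{-\sigma|k|/8}}{|d_k|}\le C\qquad(\omega'\in\mathcal G).\tag{5}$$

Thus $D_\alpha$ has a uniformly bounded inverse on functions of zero mean, at the cost of a fixed loss $\sigma/8$ of analyticity.

### 4.2. Newton step

We use the parameterization method of [de la Llave et al., 2005], with estimates uniform in $h$. The invariance equation is

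$$G(K):=F\circ K-D_\alpha K=0 .$$

Let $|\cdot|_s$ be the maximum of $\|\cdot\|_s$ over the derivatives of order at most two. A real analytic $K$ is *admissible* on the strip $s\le\sigma$ if:

* $K-K_0$ is periodic and $|K-K_0|_s\le c_1$, a small fixed constant;
* $\langle P_0^{-1}(K-K_0)\rangle\in\{0\}\times E$;
* $q_n\circ K=\theta_n$ in the forced case.

For such $K$ define

$$L=DK,\qquad V=V_0(L^TJV_0)^{-1},\qquad P=(L\,|\,V),\qquad \Lambda=(P^+)^{-1}\big(DF(K)P-D_\alpha P\big).$$

Then $P^{\pm1}$ and $\Lambda$ are bounded, $L^TJV=1$, and

$$D\Psi(K)P=P^+(1+h\Lambda).\tag{6}$$

Let $S=\Lambda_{12}$ be the upper right block. For $(\Phi_h,K_0,\omega)$ this block is $S_0^h=\frac1h\int_0^hS_0(\cdot+t\omega)\,dt$, whose mean is $\langle S_0\rangle$. By (I1) and Cauchy's inequality,

$$\|S-S_0^h\|_s\le C(|K-K_0|_s+R\eta).\tag{7}$$

In the forced case, the last column of $P$ is $u$ and its $q_n$ row is the constant $(e_n^T,0)$. Since $DF\,u=0$ and $F_{q_n}=1$, the last row and column of $S$ vanish. In both cases $\langle S\rangle:E\to E$ therefore has a bounded inverse.

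**Lemma 4.** *There is $\mu=\mu(n,m)$ with the following property. Let $K$ be admissible on a strip $s\in[\sigma/2,\sigma]$, with $\epsilon=\|G(K)\|_s\le1$. Let $0<\rho\le\sigma/4$, and suppose $|d_k|\ge g|k|^{-m}$ for $0<|k|\le N'$, where $0<g\le1$ and $N'\le\infty$. Then there is $\Delta$ with*

$$|\Delta|_{s-\rho}\le C(g\rho)^{-\mu}\epsilon .$$

*If $|K+\Delta-K_0|_{s-\rho}\le c_1$, then $K+\Delta$ is admissible and*

$$\|G(K+\Delta)\|_{s-\rho}\le C(g\rho)^{-\mu}\big(\epsilon+e^{-N'\rho/\mu}\big)\epsilon .$$

*Proof.* We write $X\lesssim a$ if $\|X\|\le C(g\rho)^{-\mu}a$ on a strip narrowed by a fixed fraction of $\rho$. This is used a bounded number of times, and $\mu$ is increased as needed. Put $Q=\epsilon+e^{-N'\rho/\mu}$ and

$$\mathcal Rf=\sum_{0<|k|\le N'}\frac{f_k}{d_k}\,e^{ik\cdot\theta}.$$

Then $\mathcal Rf\lesssim\|f\|$ and $D_\alpha\mathcal Rf-f+\langle f\rangle\lesssim e^{-N'\rho/\mu}\|f\|$.

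*Structure of $\Lambda$.* Its first block column is $(P^+)^{-1}DG\lesssim\epsilon$. Let $\Sigma=P^TJP$, so that $\Sigma_{12}=1$ and $\Sigma_{11}=\Omega:=L^TJL$. By (6) and symplecticity,

$$D_\alpha\Sigma+\Lambda^T\Sigma^++\Sigma^+\Lambda+h\Lambda^T\Sigma^+\Lambda=0 .$$

The $(1,1)$ block gives $D_\alpha\Omega\lesssim\epsilon$. The matrix $\Omega$ is bounded and represents an exact form, so it has zero mean and $\Omega\lesssim Q$. The $(1,2)$ block gives $\Lambda_{22}+\Omega^+S\lesssim\epsilon$. Therefore

$$\Lambda-\begin{pmatrix}0&S\\0&0\end{pmatrix}\lesssim Q.\tag{8}$$

*Mean of the residual.* Write $(P^+)^{-1}G=(G_1,G_2)$. By exactness, $\Psi\circ K=K^++hG$ has the same actions $\langle DK_q^TK_p\rangle$ as $K^+$. Expanding and integrating by parts,

$$\langle(L^+)^TJG\rangle=-h\langle DG_q^TG_p\rangle .$$

Since $(L^+)^TJG=\Omega^+G_1+G_2$, we obtain $\langle G_2\rangle\lesssim Q\epsilon$.

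*Correction.* For $\Delta=P\xi$ we have

$$G(K+\Delta)=P^+\big[(G_1,G_2)+\Lambda\xi-D_\alpha\xi\big]+O(|\Delta|^2).\tag{9}$$

Take

$$\xi_2=\mathcal RG_2+a_2,\qquad \xi_1=\mathcal R(G_1+S\xi_2)+a_1,$$

where $a_2\in E$ is determined by $\langle G_1+S\xi_2\rangle=0$. This is also possible in the forced case, because $(G_1)_n=G_{q_n}=0$ there.

Choose $a_1\in E$ so that the first block of $\langle P_0^{-1}\Delta\rangle$ vanishes. This is a linear equation whose matrix is close to the identity. In the forced case, $\Delta_{q_n}=(\xi_1)_n=0$, and we add a multiple of $u$ to $\Delta$ to complete the normalization, which leaves $G$ unchanged.

Then $\xi\lesssim\epsilon$. By (8) and the bound on $\langle G_2\rangle$, the right-hand side of (9) is $\lesssim Q\epsilon$. ∎

### 4.3. Numerical tori

**Proposition 5.** *There is a set $\mathcal B_\Psi$ of measure at most $Ce^{-\kappa N}$ with the following property. Every $x\notin\mathcal B_\Psi$ with $|x-K_0(\theta_0)|\le\eta$ can be written as $x=K(\theta_0')$, where $\Psi\circ K=K(\cdot+h\omega')$, $\omega'\in\mathcal G$, and*

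$$|K-K_0|_{\sigma/2}+|\omega'-\omega|+|\theta_0'-\theta_0|\le C\eta,\qquad D\Psi(K)P=P^+\begin{pmatrix}1&hS\\0&1\end{pmatrix}.\tag{10}$$

*Proof. Step 1: existence.* Let $\omega'\in\mathcal G$. The residual of $K_0$ is at most $\epsilon_0=CR\eta$. Put $\epsilon_i=\epsilon_0^{(3/2)^i}$, and choose

$$\kappa'=\frac{c_0\sigma}{24\mu},\qquad\kappa=\frac{\kappa'}{4\mu}.$$

We apply Lemma 4 repeatedly, in two phases.

* While $\epsilon_i\ge e^{-\kappa'N}$, we use (2), with $N'=N_1$, $g=(\pi M)^{-1}$ and $\rho_i=2^{-i-4}\sigma+\mu N_1^{-1}\ln(1/\epsilon_i)$. The new residual is at most $C2^{i\mu}\epsilon_i^2$. The step $i=0$ belongs to this phase.
* Afterwards we use (2) and (3), with $N'=\infty$, $g=e^{-\kappa N}$ and $\rho_i=2^{-i-4}\sigma$. Now $g^{-\mu}\le\epsilon_i^{-1/4}$, and the new residual is at most $C2^{i\mu}\epsilon_i^{7/4}$.

In both phases the new residual is at most $\epsilon_{i+1}$. The numbers $\ln(1/\epsilon_i)$ grow geometrically, so

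$$\sum_i\rho_i\le\frac\sigma8+\frac{3\mu\kappa'}{c_0}=\frac\sigma4 .$$

The corrections add up to at most $C\epsilon_0+C\sum_{i\ge1}2^{i\mu}\epsilon_i^{3/4}\le C\epsilon_0$.

We obtain an admissible solution $K_{\omega'}$ with $|K_{\omega'}-K_0|_{3\sigma/4}\le CR\eta$. The derivation of (8), with $\epsilon=0$ and $N'=\infty$, gives the matrix identity in (10).

*Step 2: dependence on the frequency.* Let $K'=K_{\omega'}$. Let $(K'',\omega'')$ be either another solution from Step 1, with residual $\epsilon''=0$, or the pair $(K_0,\omega)$, with residual $\epsilon''\le C\eta$. Write $\Delta=K''-K'=P'\xi$ and $\varpi=\omega''-\omega'\in E$.

We have $(D_{h\omega''}-D_{h\omega'})K''=(L')^+\varpi+O(R\eta|\varpi|)$. Subtracting the two invariance equations therefore gives

$$D_\alpha\xi_1=S\xi_2-\varpi+f_1,\qquad D_\alpha\xi_2=f_2,$$

with $\|f\|_{\sigma/4}\le C(\epsilon''+R\eta|\varpi|+\|\Delta\|_{\sigma/4}^2)$.

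As in the uniqueness argument of [Calleja et al., 2013], the three-lines theorem yields $\|\Delta\|^2_{\sigma/4}\le\|\Delta\|_0\|\Delta\|_{\sigma/2}\le CR\eta\|\Delta\|_0$. Hence

$$\|f\|_{\sigma/4}\le C\mathfrak e,\qquad \mathfrak e:=\epsilon''+R\eta(|\varpi|+\|\Delta\|_0).$$

By (5), $\xi_2-\langle\xi_2\rangle=O(\mathfrak e)$ on the strip $\sigma/8$. Averaging the first equation gives $\langle S\rangle\langle\xi_2\rangle=\varpi+O(\mathfrak e)$. The normalization puts $\langle\xi\rangle$ within $O(\mathfrak e)$ of $\{0\}\times E$.

Let $\Theta$ be $\langle S_0\rangle^{-1}$ on $E$ and the identity on $E^\perp$. Using (7), and (5) once more, we get on the real torus

$$\xi_2=\Theta\varpi+O(\mathfrak e),\qquad\xi_1=O(|\varpi|+\mathfrak e).$$

Absorbing the term $R\eta\|\Delta\|_0$ gives $\|\Delta\|_0\le C(|\varpi|+\epsilon'')$.

Now define

$$Z=(Z_1,Z_2)=P_0^{-1}(K_{\omega'}-K_0)-\big(0,\Theta(\omega'-\omega)\big).$$

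The first choice of $K''$ shows that $Z$ is Lipschitz on $\mathbb T^n\times\mathcal G$, with a bounded constant. The second gives

$$|Z_1|\le CR\eta,\qquad|Z_2|\le C\eta,$$

where $C$ is independent of $R$.

*Step 3: covering.* Extend $Z$ to $\mathbb T^n\times\mathcal A$ componentwise, by McShane's extension followed by truncation. This keeps the Lipschitz and supremum bounds, up to a factor depending on $n$. For $w\in\mathbb R^n$ with $|w|\le R\eta$, let $w'$ be its projection on $E$, and set

$$\mathcal X(\theta,w)=K_0(\theta)+P_0(\theta)\big[(0,\Theta w)+Z(\theta,\omega+w')\big].$$

If $\omega+w'\in\mathcal G$, then $\mathcal X(\cdot,w)$ is $K_{\omega+w'}$, translated along $u$ in the forced case. It is therefore an invariant torus. Let $\mathcal B_\Psi$ be the image of the remaining parameters. Since $\mathcal X$ is Lipschitz, (4) gives $\operatorname{meas}\mathcal B_\Psi\le Ce^{-\kappa N}$.

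It remains to solve $\mathcal X(\theta_0+\vartheta,w)=x$. Put $(y_1,y_2)=P_0(\theta_0)^{-1}(x-K_0(\theta_0))=O(\eta)$. On the set $|\vartheta|\le R'\eta$, $|w|\le R\eta$, the equation reads

$$\vartheta=y_1-Z_1+o(\eta),\qquad w=\Theta^{-1}(y_2-Z_2)+o(\eta).$$

We fix $R$ large, and then $R'$ large. The right-hand side maps this set continuously into itself, and Brouwer's theorem provides a solution. ∎

### 4.4. Deviation vectors

From now on, constants may depend on $R$ and $\beta$. Let $\ell^0_j=\ln|D\Phi_{t_j}(K_0(\theta_0))v|$. A superscript $0$ will refer to this reference solution, described by $(\Phi_h,K_0,\omega)$.

**Lemma 6.** *For $x\notin\mathcal B_\Psi$ and $v$ as in Theorem 2, we have $\bar Y_j\to2$ and*

$$\Big|\sum_{i<j}(\ell_i-\ell_i^0)\Big|\le C\eta\,j\qquad\text{for all }j.\tag{11}$$

*Proof.* Let $\theta_j'=\theta_0'+t_j\omega'$ and $(\xi,\zeta)=P(\theta_0')^{-1}v$. By (10),

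$$\delta_j=L(\theta_j')\Big(\xi+h\sum_{i<j}S(\theta_i')\zeta\Big)+V(\theta_j')\zeta.\tag{12}$$

The hypothesis on $v$, together with (7), gives $|\zeta|\ge c$ and $|\langle S\rangle\zeta|\ge c$. Put $a=L\langle S\rangle\zeta$.

*The limit.* All $d_k$ are nonzero, so the points $\theta_j'$ are equidistributed. Hence $\ell_j=\ln t_j+\ln|a(\theta_j')|+o(1)$, and

$$(\mathcal C_h\ell)_j=\ln t_j-1+\langle\ln|a|\rangle+o(1),\qquad(\mathcal C_h^2\ell)_j=\ln t_j-2+\langle\ln|a|\rangle+o(1).$$

This gives $\bar Y_j\to2$.

*The estimate.* Let $\mathcal R$ be the truncated inverse with $N'=N_1$. We use (2) and the inequality $|d_k-d_k^0|\le C\eta|k|$. If $f$ and $f^0$ are bounded and $O(\eta)$-close on a fixed strip, then on a narrower strip $\mathcal Rf$ is bounded and

$$\mathcal Rf-\mathcal R^0f^0=O(\eta),\qquad f=\langle f\rangle+D_\alpha\mathcal Rf+O(\eta).\tag{13}$$

The last error is the Fourier tail, which is exponentially small in $N$.

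Applying (13) to $S$ in (12) gives $\delta_j=t_ja(\theta_j')+b(\theta_j')+O(\eta t_j)$, where

$$b=L\big(\xi+(\mathcal RS-\mathcal RS(\theta_0'))\zeta\big)+V\zeta .$$

The functions $a,b$ are bounded and $O(\eta)$-close to $a^0,b^0$ on a fixed strip. In the frame $P$, the vector $ta+b$ has components $(t\langle S\rangle\zeta+O(1),\zeta)$. Thus $|ta+b|\ge c(1+t)$ for real $\theta$ and $t\ge0$.

It follows that

$$\lambda(\theta,s)=\ln|sa(\theta)+(1-s)b(\theta)|,\qquad s\in[0,1],$$

extends analytically in $\theta$ to a fixed strip. There $\lambda$ and $\partial_s\lambda$ are bounded and $O(\eta)$-close to their reference values. With $s_j=t_j/(1+t_j)$,

$$\ell_j=\ln(1+t_j)+\lambda(\theta_j',s_j)+O(\eta),$$

and the same formula holds for $\ell^0_j$.

The two phases differ by $O(\eta(1+t_j))$. This proves (11) for $t_j\le1$.

For $t_j\ge1$, put $\chi=\mathcal R\lambda$. By (13) and summation by parts,

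$$h\sum_{i<j}\lambda(\theta_i',s_i)=h\sum_{i<j}\langle\lambda\rangle(s_i)+\chi(\theta_j',s_j)-\chi(\theta_0',0)-\sum_{i<j}\int_{s_i}^{s_{i+1}}\partial_s\chi(\theta_{i+1}',s)\,ds+O(\eta t_j).$$

Subtract the same identity for the reference solution. The sums of means differ by $O(\eta t_j)$. Each value of $\chi$ or $\partial_s\chi$ differs by $O(\eta t_j)$, phase error included, and the intervals $[s_i,s_{i+1}]$ have total length less than one. The total difference is therefore $O(\eta t_j)$. Dividing by $h$ gives (11). ∎

The phase error thus enters only through terms of bounded total weight. Division by $t$ in the time average then cancels its linear growth.

### 4.5. End of the proof

*Theorem 2(a).* The exact step $\Phi_h$ also satisfies (I1)–(I3). Put $\mathcal B=\mathcal B_\Psi\cup\mathcal B_{\Phi_h}$. For $x\notin\mathcal B$, Lemma 6 applies to both maps. The differences $f_i=\ell_i-\ell(t_i)$ therefore satisfy $|\sum_{i<j}f_i|\le C\eta j$.

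This gives $\mathcal C_hf=O(\eta)$, and then $\mathcal C_h^2f=O(\eta)$. The exact orbit remains near $\mathcal T$, so Lemma 1 and $h^m\le\eta$ yield (1).

*Theorem 2(b).* Let $d=e^{-\kappa N/(4n)}$. A ball of radius $d/2$ has larger measure than $\mathcal B$. So there is $x'\notin\mathcal B$ with $|x'-x|\le d$ and $|x'-K_0(\theta_0)|\le\eta$.

Let $T=d^{-1/8}$. By (10), the linearized propagators along the orbit of $x'$ are $O(T)$ over time spans at most $T$. For $t_j\le T$, variation of constants gives

$$|x_j-x_j'|\le CT\Big(d+T\max_{i<j}|x_i-x_i'|^2\Big),$$

hence $|x_j-x'_j|\le CTd$ by induction. In the same way,

$$|\delta_j-\delta_j'|\le CT^3d\,\max_{i<j}|\delta_i|,$$

hence $|\delta_j-\delta_j'|\le CT^4d=Cd^{1/2}\le\eta$.

Since $|\delta_j'|\ge c$, the logarithms differ by $O(\eta)$. The same holds for $\Phi_h$. The proof of (a) now applies for $t_j\le T/2$. ∎

*Corollary 3.* Cover $\mathcal K$ by $O(\eta^{-2n})$ balls of radius $\eta$ centered on $\mathcal K$, and apply Theorem 2 to the torus through each center. The factor $\eta^{-2n}$ is absorbed by decreasing $c$.

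For a non-exceptional $x$, the torus given by Proposition 5 for $\Phi_h$ is the closure of an exact orbit, so it lies in $\mathcal T_x$. Hence $T_x\mathcal T_x$ is $O(\eta)$-close to the tangent space at the center, and the condition on $v$ is met. This proves (i).

For (ii), the exceptional measures are summable over $h=1/2,1/3,\dots$. We apply the Borel–Cantelli lemma to countably many classes and bounded regions. ∎

## 5. Limits of the Estimate

Both examples below use the same remark. Suppose that $h\to0$, $T/h\to\infty$, and

$$\ell_j=\ell(t_j)+g(t_j/T)+o(1)$$

uniformly for $t_j\le1.1\,T$, with $g$ of class $C^1$. By Lemma 1 and the boundedness of $\mathcal C_h$, at the grid time nearest to $T$,

$$\bar Y_j-\bar Y(t_j)\longrightarrow2\int_0^1g'(y)\,y\ln(1/y)\,dy.\tag{14}$$

### 5.1. A non-symplectic scheme

**Proposition 7.** *Let $H=(p^2+q^2)^2/4$ and $x=v=(1,0)$. For RK4, at the grid time nearest to $18h^{-5}$,*

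$$\liminf_{h\to0}\big(\bar Y_j-\bar Y(t_j)\big)\ge\tfrac14 .$$

*Proof.* With $z=p+iq$ the equation is $\dot z=i|z|^2z$, and $\ell(t)=\frac12\ln(1+4t^2)$. An RK4 step is $z\mapsto z\,\Gamma(h|z|^2)$ for a polynomial $\Gamma$. Expanding the four stages gives

$$\Gamma(s)=1-\tfrac12s^2+\tfrac1{24}s^4+\tfrac{11}{96}s^6+i\big(s-\tfrac16s^3-\tfrac5{48}s^5\big)+O(s^7).$$

Hence $|\Gamma|^2=1+s^6/144+O(s^7)$ and $\arg\Gamma=s+O(s^5)$.

Write $z=\sqrt I\,e^{i\varphi}$ and $w=h^5t_j/24$. The recursion for $I$ is, together with its derivative, a consistent one-step approximation of $dI/dw=I^7/6$. Uniformly for $w\le0.9$, and up to factors $1+o(1)$,

$$I_j=(1-w)^{-1/6},\qquad\frac{\partial I_j}{\partial I_0}=(1-w)^{-7/6},\qquad\frac{\partial\varphi_j}{\partial I_0}=t_j\int_0^1(1-wy)^{-7/6}dy .$$

We have $|\delta|^2=(\delta I)^2/(4I)+I(\delta\varphi)^2$ and $\delta I_0=2$. Therefore $\ell_j=\ell(t_j)+g_0(w)+o(1)$, where

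$$g_0(w)=-\tfrac1{12}\ln(1-w)+\ln\int_0^1(1-wy)^{-7/6}dy .$$

An integral of log-convex functions is log-convex. So $g_0$ is convex, and $g_0'\ge g_0'(0)=2/3$. For $g(y)=g_0(3y/4)$, the limit in (14) is then at least $1/4$. ∎

RK4 thus shifts the indicator of a regular orbit towards chaos, by an amount that does not vanish with the step. This is the direction of the misclassification reported in [Hubaux et al., 2010].

### 5.2. The exceptional set

Under hypotheses (I1) and (I2), the scale $N$ in Theorem 2 cannot be improved. Take $H=|p|^2/2$ on $\mathbb R^n\times\mathbb T^n$, $n\ge2$, and the torus $p=\omega$, with $\omega$ Diophantine of exponent $\tau=n-1$.

We choose $k\ne0$ with $|k|\le CN$, and $p_*$ with $|p_*-\omega|\le\eta/2$, such that $h\,k\cdot p_*\in2\pi\mathbb Z$.

* If $N=\eta^{-1/n}$, Dirichlet's theorem gives $|k|\le C_1N$ with $|k\cdot\omega|\le C(C_1N)^{1-n}$. The Diophantine condition forces $|k|\ge cC_1N$. For $C_1$ large, the plane $k\cdot p=0$ passes within $\eta/2$ of $\omega$.
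* If $N=1/h$, take $k=(l,0,\dots,0)$ and $p_*=\omega$, along the steps $h=2\pi/(l|\omega_1|)$.

The map

$$p'=p+ha\,k\sin(k\cdot q),\qquad q'=q+hp'$$

satisfies (I1) for $a=\eta e^{-C|k|}$. Let $\lambda=\sqrt a\,|k|_2$, so that $\lambda\to0$ and $\lambda\ge e^{-CN}$. Consider the initial conditions in the $\eta$-neighborhood of the torus with $|k\cdot q|\le\lambda\pmod{2\pi}$ and $|k\cdot(p-p_*)|\le\lambda^2$. They have measure at least $e^{-CN}$.

By Gronwall's inequality, $k\cdot q_j=O(\lambda)\pmod{2\pi}$ for $t_j\le2/\lambda$. For $v=(k/|k|_2,0)$, the deviation vector therefore has components $\cosh\lambda t_j$ and $\lambda^{-1}\sinh\lambda t_j$, up to factors $1+o(1)$. The exact components are $1$ and $t_j$.

So (14) applies with $T=1/\lambda$ and $g(y)=\ln(\sinh y/y)$, and its limit is positive. Estimate (1) fails before time $e^{CN}$ on a set of measure at least $e^{-CN}$. This is optimality within the class of maps allowed by the theorem. We do not claim it for each particular integrator.

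## 6. Arnold Diffusion

### 6.1. Model

The system of [Lega et al., 2003], used in [Hubaux et al., 2010], is $H=A+B$ with

$$A=\tfrac12(I_1^2+I_2^2)+I_3,\qquad B=\frac{\nu}{\cos\phi_1+\cos\phi_2+\cos\phi_3+4}.$$

It belongs to the forced case, with $n=3$. Splitting methods commute with translations in $I_3$ and advance $\phi_3$ by $h$.

Fix $\tau>2$, a bounded domain of actions and $\epsilon>0$. The classical KAM theorem [Arnold, 1963; Pöschel, 1982] provides $M$ and $\nu_0$ such that, for $0\le\nu\le\nu_0$, tori of class $(\tau,M)$ fill all but a fraction $\epsilon$ of the domain. Their mean twist is close to the identity on $E$. The constants of Corollary 3(i) are then independent of $\nu$.

For the value $\nu=0.007$ used in those papers, our results apply to whichever KAM tori exist. We do not verify that $0.007\le\nu_0$.

### 6.2. Analysis

The integrator $\mathrm{SABA}_s$ uses $s$ kicks. Its local error contains no terms $\nu h^i$ with $i\le2s$, and no terms of degree at most two in $h$ [McLachlan, 1995; Laskar & Robutel, 2001]. For $s\ge2$, the corrector of Laskar and Robutel removes all remaining terms of degree at most four in $h$. Yoshida's method $T_{\rm 4th}$ [Yoshida, 1990] uses three kicks and has order four. All these methods are exact for $\nu=0$.

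The difference $\Psi-\Phi_h$ is holomorphic and bounded for $x$ in a fixed complex neighborhood of the domain and for small complex $h,\nu$. The vanishing of these Taylor coefficients therefore gives (I1) with the values of $\eta$ below. Corollary 3(i) yields the following.

**Corollary 8.** *Let $m$ be any fixed large integer, take $r=m$, and let $h$ be small and satisfy (I3). On the above tori, outside a set of measure $e^{-cN}$ and for $v$ as in Corollary 3(i), we have $\bar Y_j\to2$ and $\sup_j|\bar Y_j-\bar Y(t_j)|\le C\eta$, where:*

| Integrator | $\eta$, up to a constant |
|---|---|
| $T_{\rm 4th}$ | $\nu h^4+h^m$ |
| $\mathrm{SABA}_s$ | $\nu h^{2s}+\nu^2h^2+h^m$ |
| $\mathrm{SABA}_s$ with corrector, $s\ge2$ | $\nu h^{2s}+\nu^2h^4+h^m$ |

For $\tau\le3$, the exceptional set of the two fourth-order methods has measure at most $e^{-c/h}$.

Hubaux et al. [2010] set the SABA methods aside because the two parts of the Hamiltonian of the variational equations can have comparable sizes. That ratio does not enter the error. By Cauchy's inequality, $D\Psi-D\Phi_h$ obeys the same bound as $\Psi-\Phi_h$, and Corollary 8 carries this accuracy to the mean MEGNO for all times.

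At the same cost of three kicks, the bound for $\mathrm{SABA}_3$ improves on that for $T_{\rm 4th}$ by the factor $h^2+\nu/h^2$, which is small when $\nu\ll h^2$. With the corrector, the factor is $h^2+\nu$. This agrees with the good performance of these schemes observed in [Skokos & Gerlach, 2010; Gerlach et al., 2012].

## 7. Conclusion

We have shown that the GSI computes the mean MEGNO of KAM orbits with the full accuracy of the integrator, uniformly on an infinite time interval, and with the exact limit 2. The exceptions form an exponentially small set, on which the estimate still holds for exponentially long times. RK4 admits no such estimate, while integrators designed for nearly integrable systems keep their advantage on the variational equations.

The constants are not explicit. A corresponding statement for the slope of the MEGNO on chaotic orbits remains open.
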